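# Asymptotically flat $S^1\times S^2$ wormholes with flux and winding

Claude

*Autonomous unpublished manuscript*

**Abstract.** I construct smooth Euclidean wormholes that join two asymptotically flat copies of $R^4$ through a totally geodesic $S^1\times S^2$ throat. The matter consists of two abelian gauge fields and an axion. A solution exists for every nonzero axion charge, magnetic flux and winding number, and it violates conservation of the product of flux and winding. At large axion charge its action is smaller than that of the known ring-shaped solution, and approaches that of the spherical wormhole. I also show that the fields of a superconducting cosmic string admit no such wormhole of finite action by themselves.

## 1. Introduction

A wormhole can be used in a semiclassical calculation on flat spacetime only if it approaches that spacetime far from the throat. The solution of Giddings and Strominger [1], which carries axion charge through a three-sphere, has this property. So do the magnetic wormholes of three-dimensional gravity [2]. In four dimensions magnetic flux needs a two-sphere, and the natural throat is $S^1\times S^2$.

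Homogeneous solutions of this topology were found by Keay and Laflamme [3] and by Ridgway [4]. Ridgway put magnetic flux on the sphere and a winding number on the circle, and argued that the wormhole attaches to $R^4$ along a loop and violates conservation of their product. His numerical solutions are not asymptotically flat; they eventually collapse. He conjectured that, with appropriate matter, exact solutions connect flat space to an $S^1\times S^2$ throat.

The closest result since then is the "wormring" of Nozawa, Miyamoto and Torii [5]. Its spatial metric can be read as an asymptotically flat Euclidean axion wormhole on $S^2\times S^2$ minus two points. It has no gauge fields. Its ends are not exchanged by a reflection in the throat, and its middle $S^1\times S^2$ has nonzero extrinsic curvature. Monopole loops with winding have also been studied as abelian instantons, in flat space and as black holes [6].

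In this work I add the Giddings–Strominger three-form $H$ to the two gauge fields $F$ and $G$ of [4], and prove the following.

**Theorem.** *For all couplings and all nonzero integers $N,m,n$, the action (1) has a real, smooth, complete solution of finite action with these properties.*

1. *It has two asymptotically Euclidean ends, exchanged by a reflection that fixes a throat $\Sigma=S^1\times S^2$.*
2. *The flux of $H$ through $\Sigma$ is $N$, and the flux of $F$ through the $S^2$ is $2\pi m$. The gauges for $G$ that are regular on the two sides differ by a transformation that winds $n$ times around the $S^1$.*
3. *For fixed $m,n$ and $|N|\to\infty$, the solution can be chosen so that $S/S_{\rm GS}\to1$, where $S_{\rm GS}$ is the action of the spherical wormhole of charge $N$.*

For the wormring the corresponding ratio is $2/\sqrt3$. In the new solutions the gauge fields back-react, and the winding is what keeps the loop from contracting.

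I use Weyl metrics on a two-sheeted base [7] and Weinstein's method for harmonic maps with prescribed singularities [8], which has been applied to toric instantons in [9]. The main work lies in removing the conical singularities and reaching all values of the charges.

## 2. Solutions

With $\kappa=8\pi G_N$, the action is

$$S=\int d^4x\sqrt g\left[-\frac{\mathcal R}{2\kappa}+\frac{H_{\mu\nu\lambda}H^{\mu\nu\lambda}}{12f^2}+\frac{F_{\mu\nu}F^{\mu\nu}}{4e^2}+\frac{G_{\mu\nu}G^{\mu\nu}}{4e'^2}\right].\tag{1}$$

Without $H$, this is the gauged model of [4] with the scalar expectation value set to zero. Put $\mathcal F=\sqrt{\kappa/2}\,F/e$, $\mathcal G=\sqrt{\kappa/2}\,G/e'$ and $*H=f\sqrt{3/2\kappa}\,d\psi$. The field equations say that $\mathcal F,\mathcal G,\psi$ are harmonic and that

$$R_{\mu\nu}=2T_{\mu\nu}(\mathcal F)+2T_{\mu\nu}(\mathcal G)-\tfrac32\partial_\mu\psi\,\partial_\nu\psi,\qquad T_{\mu\nu}(\mathcal F)=\mathcal F_{\mu\lambda}\mathcal F_\nu{}^\lambda-\tfrac14g_{\mu\nu}\mathcal F_{\lambda\sigma}\mathcal F^{\lambda\sigma}.$$

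In Euclidean signature $T(*\mathcal E)=-T(\mathcal E)$. I therefore take

$$\mathcal G=\cosh\beta\;\mathcal E,\qquad \mathcal F=\sinh\beta\;{*\mathcal E},\tag{2}$$

whose total stress is that of the single field $\mathcal E$.

**The ansatz.** Let $w=x+i\theta$ range over the strip $0\le\theta\le\pi$, and set $z+i\rho=\sinh w$, so that $\rho=\cosh x\sin\theta$. With angles $\alpha,\phi$ of period $2\pi$, I take

$$ds^2=e^{2k-2u}(dx^2+d\theta^2)+e^{2u}d\alpha^2+\rho^2e^{-2u}d\phi^2,\qquad \mathcal E=d\chi\wedge d\alpha,\qquad \psi=q\arctan\sinh x.\tag{3}$$

Here $u,k,\chi$ depend on $x$ and $\theta$, and $q$ is constant.

Fix $z_0=\sinh x_0>0$. The $\alpha$ circle shrinks on the half-lines $J_\pm=\{\theta=0,\ \pm x\ge x_0\}$. The $\phi$ circle shrinks on $J_0=\{\theta=0,\ |x|\le x_0\}$ and on $J_\pi=\{\theta=\pi\}$. The resulting manifold $M$ is $S^2\times S^2$ minus two points, and $\Sigma=\{x=0\}$ is $S^1\times S^2$.

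For $|x|<x_0$ I use the product coordinates on an interval times $\Sigma$. For $x>0$, define

$$\ell_\pm=\sqrt{\rho^2+(z\mp z_0)^2},\qquad r_1^2=\ell_+-z+z_0,\qquad r_2^2=\ell_++z-z_0 .$$

Then $X=(r_1e^{i\alpha},r_2e^{i\phi})\in R^4$ is a chart, with $\rho=r_1r_2$. Its origin $O$ is the point where $J_0$ meets $J_+$. I write $r=|X|$, and use the mirror chart for $x<0$. The flat metric $dX^2$ has the form (3), with

$$u=p\equiv\ln r_1,\qquad e^{2k}=e^{2k_0}\equiv|\cosh w|^2r_1^2/2\ell_+ .$$

The mirror image of $p$ is $\tilde p=\frac12\ln(\ell_-+z+z_0)$.

Let $\nabla=(\partial_x,\partial_\theta)$ and $D=\rho^{-1}\nabla\cdot\rho\nabla$. Then $D\psi=D\ln\rho=0$. Maxwell's equations and the Einstein equations along the circles reduce to

$$Du=-e^{-2u}|\nabla\chi|^2,\qquad \nabla\cdot(\rho e^{-2u}\nabla\chi)=0 .\tag{4}$$

With $\partial=\partial/\partial w$, the other Einstein equations are

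$$2\,\partial\rho\,\partial k=\partial^2\rho+2\rho Q,\qquad \partial\bar\partial k=-E,\tag{5}$$

where

$$Q=(\partial u)^2+e^{-2u}(\partial\chi)^2-\tfrac34(\partial\psi)^2,\qquad E=|\partial u|^2+e^{-2u}|\partial\chi|^2-\tfrac34|\partial\psi|^2 .$$

Up to a positive factor, $D$ is the Laplacian on invariant functions for every metric of the form (3). I fix one smooth reference metric of this form, even in $x$ and flat for $|x|\ge x_0/2$, by cutting off $p$ and $k_0-\ln\cosh x$ near $\Sigma$.

Equations (4) then say that $\Phi=(u,\chi)$ is a harmonic map from $M\setminus Z$ to the hyperbolic plane $du^2+e^{-2u}d\chi^2$. Here $Z$ is the union of the two planes over $J_\pm$. Up to a factor, $D$ is also the flat three-dimensional Laplacian in cylindrical coordinates $(\rho,z)$. In that picture $x>0$ is the exterior of the unit disk.

**The case $\chi=0$.** Solving a Poisson equation on $M$ gives a unique even function $u_0$ with $Du_0=0$ such that $v_0=u_0-p$ is smooth on $x\ge 0$ and is $O(r^{-2})$. On $\Sigma$,

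$$\partial_xv_0=-\partial_xp=\frac{\cos\theta}{2\sqrt{\sin^2\theta+z_0^2}} .$$

These Neumann data are odd under $\theta\to\pi-\theta$, so $v_0$ is odd too. The maximum principle makes $v_0$ negative for $\theta<\pi/2$. Comparison with the harmonic function $(\frac\pi2-\arctan\sinh x)/2z_0$ bounds its size. Thus

$$v_0(O)<0,\qquad v_0|_{\theta=\pi/2}=0,\qquad |v_0|\le\pi/4z_0 .\tag{6}$$

The Giddings–Strominger solution has $q=1$ and $u=u_*\equiv\frac12\ln[2\cosh x\sin^2(\theta/2)]$. The difference $u_0-u_*$ is harmonic, decays at both ends, and diverges like $-\ln\rho$ on $J_0$. The flat-space potential of this rod is

$$U=p+\tilde p-\ln\rho=\tfrac12\int_{-z_0}^{z_0}\frac{dz'}{\sqrt{\rho^2+(z-z')^2}} .$$

On the strip, $U$ has the same singularity on $J_0$ and a further positive one on $J_\pi$. The maximum principle therefore gives the first statement below, and evaluating it at $O$ gives the second:

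$$u_*\le u_0\le u_*+U,\qquad v_0(O)\le\tfrac12\ln(2z_0).\tag{7}$$

**Turning on the gauge field.** I will use these standard facts about maps into the hyperbolic plane [8,10].

- The Dirichlet problem for harmonic maps has a unique smooth solution. A harmonic map that sends a flat ball of radius $a$ into a set of bounded diameter has gradient at most $C/a$ at the center.
- A convex function of a harmonic map is subharmonic.
- The distance $d$ between a harmonic map and a map with tension $\tau$ obeys $\Delta d\ge-|\tau|$. The distance between two harmonic maps can be a positive constant only if both images lie in one geodesic.

Since $Z$ has codimension two, it is removable for bounded subharmonic functions.

Let $c>0$, and let $\eta(x)$ be a smooth odd function equal to $1$ for $x\ge x_0/2$. The map $\Phi^0=(u_0,c\eta)$ has compactly supported tension, with $|\tau|\le C(c+c^2)$. Let $\sigma=O(r^{-2})$ solve $\Delta\sigma=-|\tau|$ on $M$.

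Solve the Dirichlet problem with data $\Phi^0$ on invariant compact domains that exhaust $M\setminus Z$. Each solution lies within distance $\sigma$ of $\Phi^0$. A subsequence therefore converges to a harmonic map $\Phi_c$ with

$$d(\Phi_c,\Phi^0)\le\sigma .\tag{8}$$

By the maximum principle, this is the only harmonic map whose distance from $\Phi^0$ is bounded and vanishes at infinity. Hence $u$ is even in $x$ and $\chi$ is odd.

Consider the ideal triangle $\{|\chi|\le c,\ \chi^2+e^{2u}\ge c^2\}$, which is convex. The distance from $\Phi_c$ to it is bounded and subharmonic, and vanishes at infinity. So it is zero. The same argument applies on $x\ge0$ to the half-plane $\chi\ge0$. It follows that

$$0\le c-\chi\le e^{2u}/c\quad(x\ge0),\qquad e^u\ge c\ \text{ and }\ \chi_x\ge0\ \text{ on }\Sigma .\tag{9}$$

These bounds give regularity at $Z$. Work in the chart $X$ with its flat metric, and put $v=u-p$ and $B=(\chi-c)\,d\alpha$. The form $B$ is coclosed, and (4) becomes

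$$\Delta v=-e^{-2v}|dB|^2,\qquad \Delta B_j=2\,\partial^iv\,(dB)_{ij}.\tag{10}$$

By (8), $v$ is bounded, so (9) gives $c-\chi=O(r_1^2)$. The gradient estimate on balls of radius $r_1/2$ gives $|du|\le C/r_1$. The linear equation for $\chi$ then gives $|d\chi|\le Cr_1$, so $B$ is Lipschitz.

The first equation of (10) now has a bounded source and holds weakly across $Z$. Thus $v$ has a bounded gradient. The bounded form $e^{-2v}dB$ is weakly coclosed across $Z$, so the second equation holds there as well. Elliptic bootstrapping shows that $v$ and $B$ are smooth, including at $O$. In particular, $\chi-c$ is $r_1^2$ times a smooth function.

At infinity, (8) gives $v,B=O(r^{-2})$. The right sides of (10) are quadratic in first derivatives. The interior estimates for small solutions of such a system show that each derivative gains a factor $r^{-1}$.

Finally, $V\equiv u-u_0$ is smooth and superharmonic on $M$ and decays at infinity. Hence

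$$u\ge u_0 .\tag{11}$$

**The conformal factor.** The first equation of (5) reads

$$\partial k=\frac{\frac12\sinh w+2i\rho Q}{\cosh w}.\tag{12}$$

The matter equations imply $\bar\partial(\rho Q)=-E\,\partial\rho$. So $\bar\partial$ of the right side of (12) is $-E$, which is real. This is the integrability condition for a real $k$, and it also gives the second equation of (5).

The denominator in (12) vanishes at $w=i\pi/2$. Since $u_x=\chi_\theta=0$ there, the numerator vanishes too if I choose

$$\tfrac34q^2=\left[1+e^{-2u}\chi_x^2-u_\theta^2\right]_{x=0,\ \theta=\pi/2}.\tag{13}$$

The right side of (12) is then bounded near this point and its $\bar\partial$ derivative is smooth, so it is smooth. For the moment $q^2$ may have either sign. The function $k$ is even in $x$.

Are the axes regular? For $x>0$ let $\gamma=k-k_0$, so that

$$ds^2=e^{2\gamma-2v}(dr_1^2+dr_2^2)+e^{2v}r_1^2d\alpha^2+e^{-2v}r_2^2d\phi^2 .\tag{14}$$

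The first equation of (5) holds in any holomorphic coordinate. In the coordinate $s=r_2+ir_1$, subtracting its flat version gives

$$\partial_s\gamma=\frac{2r_2}{s}\left(\partial_sv+ir_1Y\right),\qquad Y=(\partial_sv)^2+e^{-2u}(\partial_s\chi)^2-\tfrac34(\partial_s\psi)^2 .\tag{15}$$

Extend the fields evenly in $r_1$ and $r_2$. The right side of (15) is bounded, and smooth away from $s=0$. Its $\bar\partial$ derivative is $-E+|\partial_s p|^2$, which is smooth because $r_1^{-1}\partial v/\partial r_1$ and $r_1^{-1}\partial_s\chi$ are. Hence $\gamma$ is a smooth function of $r_1^2$ and $r_2^2$.

Equation (15) also gives $d\gamma=O(r^{-3})$, and I normalize $\gamma$ to vanish at infinity. It shows that $\gamma-2v$ is constant along $r_1=0$, and that $\gamma$ is constant along each component of $r_2=0$. Therefore

$$\gamma=2v\ \text{ on }J_+,\qquad \gamma=0\ \text{ on }J_\pi,\qquad \gamma=2v(O)\ \text{ on }J_0 .$$

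The metric (14) is smooth precisely when $\gamma=2v$ at $r_1=0$ and $\gamma=0$ at $r_2=0$. Near $\Sigma$ the latter condition reads $k=\ln\cosh x$ on the axes, and (12) carries it across the throat. The only possible defect is thus a cone along $J_0$, with

$$\text{cone angle}=2\pi e^{-2v(O)} .\tag{16}$$

When $v(O)=0$ the metric is smooth everywhere. It is then asymptotically Euclidean, with $g-\delta=O(r^{-2})$ and the corresponding decay of all derivatives.

**Removing the cone.** For each $z_0$, exactly one $c$ gives $v_c(O)=0$. To see this, note first that $v_c(O)\to v_0(O)<0$ as $c\to0$, by (6) and (8).

Next, $V$ is superharmonic, and (9) gives $V\ge\ln c-\max_\Sigma u_0$ on $\Sigma$. Hence

$$V\ge\left(\ln c-\max_\Sigma u_0\right)\left(1-\tfrac2\pi\arctan\sinh x\right)\qquad(x\ge0),$$

and $v_c(O)\to\infty$ as $c\to\infty$.

Finally, let $c>c'$ and $\lambda=\ln(c/c')$. Apply the isometry $(u,\chi)\to(u-\ln c,\chi/c)$ to $\Phi_c$, and the corresponding one to $\Phi_{c'}$. The distance between the two resulting maps is subharmonic and tends to $\lambda$ at infinity. It extends continuously to $Z$, where it equals $|v_c-v_{c'}-\lambda|$.

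This distance is not constant, because each image approaches three distinct ideal points and so cannot lie in a geodesic. The strong maximum principle gives

$$0<v_c(O)-v_{c'}(O)<2\ln(c/c').$$

So $v_c(O)$ is continuous and strictly increasing, and has a unique zero $c=c(z_0)$.

All the regularity estimates above are locally uniform in $z_0>0$ and $c>0$. Together with uniqueness, they make the solution, and hence $c(z_0)$, continuous in $z_0$. From now on $c=c(z_0)$.

**Reality of the axion flux.** It remains to show that $q^2>0$. I need two results on ends where $g-\delta=O(r^{-\epsilon})$ with $\epsilon>1$, the first two derivatives decay accordingly, and $\mathcal R$ is integrable.

- The mass is a constant times $\lim\oint(R_{ij}-\frac12\mathcal Rg_{ij})X^i\,dS^j$ [11]. If $|{\rm Ric}|$ is integrable, then $\liminf r\oint|{\rm Ric}|=0$, so the mass vanishes.
- A complete four-manifold with such ends and $\mathcal R\ge0$, possibly with a compact minimal boundary, has positive mass in each end unless it is flat $R^4$ [12].

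Here ${\rm Ric}=O(r^{-6})$, so both masses vanish. Suppose $q^2<1$. Following the conformal argument of [13], set

$$\Omega=\cos\left[\tfrac q2\left(\tfrac\pi2-\arctan\sinh x\right)\right].$$

This is real for either sign of $q^2$, and lies between positive constants. Since $\mathcal R=-\frac32|d\psi|^2$, it satisfies $6\Delta\Omega=\mathcal R\Omega$.

The metric $\Omega^2g$ is therefore scalar flat, with two asymptotically Euclidean ends. At $x\to+\infty$ one has $\Omega=1+O(r^{-4})$, so that end still has zero mass. This is impossible, and hence

$$q\ge1 .\tag{17}$$

For every $z_0$ and $\beta$ there is thus a real, smooth wormhole. Its throat is fixed by an isometry and is therefore totally geodesic.

## 3. Wormhole Fluxes and Topological Charge

Which charges can these solutions carry? The second homology of $M$ is generated by the sphere of the throat and the sphere $S_0$ lying over $J_0$. The field $\mathcal E$ has flux $4\pi c$ through $S_0$ and none through the throat sphere. Its dual has no flux through $S_0$, and flux $2\pi I$ through the throat sphere, where

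$$I=\int_0^\pi\rho e^{-2u}\chi_x\big|_{x=0}\,d\theta .$$

The flux of $*d\psi$ through $\Sigma$ is $8\pi^2q$.

The field equations are invariant under $g\to L^2g$, $\mathcal E\to L\mathcal E$, and under separate sign changes of $F$, $G$ and $H$. I may therefore take $N,m,n>0$. The three flux conditions become

$$cL\cosh\beta=\hat n\equiv\sqrt{\frac\kappa2}\,\frac{n}{2e'},\qquad IL\sinh\beta=\hat m\equiv\sqrt{\frac\kappa2}\,\frac me,\qquad qL^2=\hat N\equiv\sqrt{\frac{2\kappa}3}\,\frac{N}{8\pi^2f}.\tag{18}$$

They can be solved for $L$ and $\beta$ exactly when

$$\frac1{c^2}\left(\hat n^2-\hat m^2\frac{c^2}{I^2}\right)-\frac{\hat N}q=0 .\tag{19}$$

The left side is continuous in $z_0$. I will show that it changes sign.

Multiplying the second equation of (4) by $\chi-c$ and integrating gives

$$cI=\int_{x>0}\rho e^{-2u}|\nabla\chi|^2\,dx\,d\theta>0 .\tag{20}$$

Let $h$ be any Lipschitz function that vanishes on $\Sigma$ and equals $1$ near $J_+$ and at large $x$. The same equation gives $I=\int\rho e^{-2u}\nabla\chi\cdot\nabla h$. By the Schwarz inequality,

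$$\frac Ic\le\int_{x>0}\rho e^{-2u}|\nabla h|^2\,dx\,d\theta .\tag{21}$$

**Large $z_0$.** Take $h=\min(x,1)$. For $0\le x\le1$ and $z_0\ge2\sinh1$, one has $e^{2p}\ge2(z_0-z)\ge z_0$. Equations (6) and (11) then give $e^{-2u}\le C/z_0$ there, so $I/c\le C/z_0$. The left side of (19) is negative for large $z_0$.

**Small $z_0$.** Let $z_0<\frac14$. Consider the region $x\ge0$, $\theta\le\pi/2$, which is the half-space $z\ge0$. There the function $t=\tilde p-p$ is nonnegative, and it vanishes at $z=0$. The function

$$u+t-\ln c=v+\tilde p-\ln c$$

is superharmonic and tends to $+\infty$ at infinity. On the disk $x=0$ it is nonnegative, by (9). On the rest of the plane $z=0$ it is at least $-\ln c$, by (6), (11) and $\tilde p\ge0$. It is therefore at least $\min(0,-\ln c)$ throughout.

Its value at $O$ is $\frac12\ln(4z_0)-\ln c$. This excludes $c\ge1$, and I conclude that

$$c\le2\sqrt{z_0},\qquad c^2e^{-2u}\le e^{2t}\quad(z\ge0).\tag{22}$$

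To bound $I$ from below, consider on $x\ge0$ the function

$$W=\ln\left[e^u+(c-\chi)^2e^{-u}\right]-u_0 .$$

The first term is a Busemann function of the hyperbolic plane, which is convex. So $W$ is subharmonic. It is smooth and decays at infinity. Moreover $W(O)=-v_0(O)$, and on $\Sigma$

$$0\le-W_x=\frac{2ce^{-2u}\chi_x}{1+c^2e^{-2u}}\le2ce^{-2u}\chi_x .$$

Let $\Gamma$ be the decaying Green function of $M$ with singularity $1/\ell_+$ at $O$. On the whole strip $1/\ell_+$ is positive and superharmonic, so $\Gamma\le1/\ell_+$. The Neumann function of $x\ge0$ is $\Gamma_N=\Gamma(x,\theta)+\Gamma(-x,\theta)$, which is at most $2/z_0$ on $\Sigma$. Green's formula gives

$$W(O)\le\tfrac12\int_0^\pi\Gamma_N\,(-W_x)\,\rho\,d\theta\le\frac{2cI}{z_0}.$$

Combining this with (7) and (22),

$$\frac Ic\ge\frac1{16}\ln\frac1{2z_0}.\tag{23}$$

As $z_0\to0$, then, $c\to0$ and $c/I\to0$, while $q\ge1$. The left side of (19) tends to $+\infty$. Equation (19) therefore has a root for all positive $N,m,n$.

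**The winding number.** The potentials for $G$ that are regular on the two halves of $M$ are

$$R_\pm=\frac n{2c}(\chi\mp c)\,d\alpha,\qquad R_--R_+=n\,d\alpha .$$

A phase $\Theta$ charged under $R$ that is constant in one gauge winds $n$ times around the throat circle in the other. This proves the first two parts of the theorem.

Each half of $M$ is $R^4$ with a tube around a circle removed, and magnetic flux $2\pi m$ emerges from the tube. This is the 't Hooft loop geometry proposed in [4]. The gauge-invariant form of the flux-winding charge is $\int F\wedge(d\Theta+R)$, and its violation is measured by $\int F\wedge G$. From (2), (18) and (20),

$$\int_MF\wedge G=4\pi^2mn ,$$

with a suitable orientation. This is the product of the magnetic flux $2\pi m$ and the winding $2\pi n$, as for the dyon loops of [6].

## 4. Superconducting strings and competing saddles

Ridgway hoped to realize his wormholes in a model of superconducting cosmic strings [14]. Could the fields of such a model replace the axion?

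Consider any theory of real gauge fields and minimally coupled scalars, with positive kinetic terms and a potential $\mathcal V\ge0$. This includes both actions of [4] and the full string model. The trace of Einstein's equations is

$$\mathcal R=\kappa\left(|D\varphi|^2+4\mathcal V\right)\ge0 .$$

Also, $|{\rm Ric}|$ is bounded by a constant times the matter Lagrangian. If the matter action is finite, the mass of every asymptotically Euclidean end therefore vanishes. The positive mass theorem then forces the solution to be flat $R^4$. The same argument excludes a half-wormhole that ends on a minimal throat of any topology.

This is a corollary of the positive action theorem, in the spirit of Jungman and Wald [15]. It shows that the conjecture of [4] fails, at finite action, for the matter considered there. Some source of negative scalar curvature is required, and $H$ supplies it. The argument does not cover backgrounds containing an infinitely long string world tube.

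The winding is needed as well. In the ansatz (3), with the same boundary conditions, set $\mathcal G=0$ and allow any smooth magnetic field $\mathcal F=d\tilde\chi\wedge d\phi$. Then $Du=\rho^{-2}e^{2u}|\nabla\tilde\chi|^2\ge0$, so $u\le u_0$ and $v(O)\le v_0(O)<0$. The new term in $Y$ is smooth, so (16) still holds.

There is thus always a conical excess on the disk spanning the loop. A symmetric loop without winding has to be held open by a strut. The winding removes the strut, much as a persistent current holds open a loop of superconducting string [14].

Which of the known saddles has the least action? The surface term is proportional to the mass and vanishes. The Einstein and axion terms together give $(3/2\kappa)\int|d\psi|^2=qS_{\rm GS}$, where $S_{\rm GS}=\pi\sqrt{3/2\kappa}\,|N|/f$. Adding the gauge fields by means of (20),

$$\frac S{S_{\rm GS}}=q+\frac{2cI\cosh2\beta}{3\pi q},\qquad \tanh\beta=\frac{\hat m\,c}{\hat n\,I}.\tag{24}$$

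Fix $m$ and $n$. At any given $z_0$, the left side of (19) is negative once $N$ is large. The root can therefore be chosen so that $z_0\to0$ as $N\to\infty$. Then $\beta\to0$ by (23). It remains to show that $cI\to0$ and $q\to1$.

Extend $t$ by zero to $\theta>\pi/2$, and use

$$h=\max\{\min(t,1),\ \min(x,1)\}$$

in (21). The gradient of $h$ is supported where $x\le1$ and $t\le1$. In the flat $(\rho,z)$ metric,

$$|dp|^2=\frac{e^{-2p}}{2\ell_+},\qquad |d\tilde p|^2=\frac{e^{-2\tilde p}}{2\ell_-}.$$

Where $z\ge0$ and $t\le1$, one has $Ce^{2p}\ge e^{2\tilde p}\ge\ell_-\ge\ell_+$, so $|dt|^2\le C/\ell_+^2$. It follows that $\int\rho|\nabla h|^2$ is bounded uniformly in $z_0$, and that the region $\theta<\varepsilon$ contributes at most $C\varepsilon$ to it.

On that part of the support, $c^2e^{-2u}$ is bounded, by (22). Elsewhere $c^2e^{-2u}\le c^2e^{-2u_*}\le C_\varepsilon c^2$, by (7) and (11). Thus $cI\le C\varepsilon+C_\varepsilon c^2$ for every $\varepsilon$, and $cI\to0$.

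Next let $\bar V(x)=\int_0^\pi V\sin\theta\,d\theta$. Integrating the first equation of (4) and using (20) gives $\cosh x\,\bar V'\ge-cI$ for $x\ge0$. Hence $0\le\bar V\le\frac\pi2cI$. By (7), also $u_0\to u_*$ away from the axes.

Near $w=i\pi/2$, the distance from $\Phi$ to the harmonic map $(u_*,0)$ therefore tends to zero in $L^1$. Being subharmonic, it tends to zero locally uniformly. Interior estimates then give convergence of the derivatives. So $u_\theta\to\frac12$ and $e^{-u}\chi_x\to0$ at that point, and (13) gives $q\to1$. Equation (24) now yields $S/S_{\rm GS}\to1$, which completes the proof of the theorem.

On the wormring, $\psi$ changes by $2\pi/\sqrt3$ between the two ends [5]. One can put fluxes on it without changing its metric by taking $\mathcal F=\pm*\mathcal G$, which has no stress. Any such solution has $S\ge(2/\sqrt3)S_{\rm GS}$. For fixed flux and winding and large axion charge, the solutions found here have strictly smaller action.

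## 5. Conclusions

Asymptotically flat wormholes with a totally geodesic $S^1\times S^2$ throat exist for every nonzero axion charge, magnetic flux and winding number, and they violate flux-winding conservation. The existence conjectured in [4] thus holds once an axion is included. It fails at finite action for the original matter alone.

The solutions differ from the picture in [4] in two ways. First, the winding is carried by the gauge bundle, and there is no scalar condensate. The geometry is not a perturbation of the homogeneous solutions. Second, $G$ is odd under the reflection. It has a real Euclidean electric component on the throat, which would become imaginary under continuation to Lorentzian time there.

I have not constructed a solution with a condensate and real Lorentzian data on the throat, and I have not studied negative modes. The comparison of actions is among known saddles. Whether these wormholes dominate the path integral also depends on the choice of contour.

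## References

[1] S. Giddings and A. Strominger, *Nucl. Phys.* **B306**, 890 (1988).

[2] A. Hosoya and W. Ogura, *Phys. Lett.* **B225**, 117 (1989); A. K. Gupta, J. Hughes, J. Preskill and M. B. Wise, *Nucl. Phys.* **B333**, 195 (1990).

[3] B. J. Keay and R. Laflamme, *Phys. Rev.* **D40**, 2118 (1989).

[4] S. A. Ridgway, "$S^1\times S^2$ wormholes and topological charge," hep-th/9312149.

[5] M. Nozawa, U. Miyamoto and T. Torii, "Wormrings in five dimensions," arXiv:2612.38315.

[6] I. Garcia Garcia, M. Kongsore and K. Van Tilburg, "Dyon loops and Abelian instantons," arXiv:2506.14867; see also "Black holes and Abelian instantons," arXiv:2512.13833.

[7] D. M. Zipoy, *J. Math. Phys.* **7**, 1137 (1966); G. W. Gibbons and M. S. Volkov, "Weyl metrics and wormholes," *JCAP* **1705**, 039 (2017).

[8] G. Weinstein, *Commun. Partial Diff. Eq.* **21**, 1389 (1996); *Math. Res. Lett.* **3**, 835 (1996).

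[9] H. K. Kunduri and J. Lucietti, arXiv:2107.02540; M. Li and S. Sun, arXiv:2507.15284.

[10] S. Hildebrandt, H. Kaul and K.-O. Widman, *Acta Math.* **138**, 1 (1977); S.-Y. Cheng, *Proc. Sympos. Pure Math.* **36**, 147 (1980); R. Schoen and S.-T. Yau, *Topology* **18**, 361 (1979).

[11] P. Miao and L.-F. Tam, arXiv:1408.3893; M. Herzlich, arXiv:1503.00508.

[12] R. Schoen and S.-T. Yau, *Phys. Rev. Lett.* **42**, 547 (1979); D. A. Lee, *Geometric Relativity* (American Mathematical Society, 2019).

[13] S. Yazadjiev, arXiv:1707.03654; M. Rogatko, arXiv:1801.01987. The corresponding bound on the scalar range, without gauge fields, is proved in [5].

[14] E. Witten, *Nucl. Phys.* **B249**, 557 (1985); R. L. Davis and E. P. S. Shellard, *Nucl. Phys.* **B323**, 209 (1989).

[15] G. Jungman and R. M. Wald, *Phys. Rev.* **D40**, 2615 (1989).
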